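# Shape- and Degree-Independent Error Estimates of Nonconforming Virtual Element Methods on Voronoi and Delaunay Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An a priori error analysis of the nonconforming virtual element method (VEM) of arbitrary order $k$ is given for the Poisson problem in any dimension. It applies to Voronoi meshes, Delaunay meshes, and their refinements by arbitrarily many planar cuts. No condition is placed on aspect ratios, angles, small faces, the number of faces, or the number of degenerate elements, and the method is assembled element by element. The error is bounded by local polynomial approximation errors on cubes, with a constant that depends only on the dimension. This yields the rate $(h/k)^s$, uniformly in the mesh and the degree, together with a version for graded meshes. The main tool is a compactly supported, matrix-valued partition of unity in the lowest order Raviart–Thomas space.

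## 1. Introduction

In this paper we prove that a nonconforming virtual element method of arbitrary order converges optimally on Voronoi and Delaunay meshes, whatever the shapes of their elements.

Virtual elements are attractive because they can use a mesh as it comes from a point cloud or from cutting a background grid. Such meshes contain slivers, needles, thin slabs and tiny faces. The original analysis of the nonconforming VEM [2] excludes all of these. Small edges and faces were later admitted for uniformly star-shaped elements [4, 7], and more general polygons were treated with a dual norm stabilization [6].

Cao and Chen [9] set out to explain why the method is more robust than these theories predict. They proved first order convergence of a linear nonconforming VEM when every element has boundedly many faces and lies in an isotropic patch of boundedly many elements. Their stabilization acts on that patch, and they point out that a cube cut into unboundedly many slabs is not covered. More recent analyses allow anisotropic polyhedra under a maximum angle condition [15], or the boundary elements of a trimmed planar mesh [5].

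Some hypothesis on the mesh is unavoidable. On simplices the linear method is the Crouzeix–Raviart method, which can diverge although the element diameters tend to zero [23]. The known sufficient conditions for it are imposed on single elements [1, 17, 18], and in three dimensions they fail for slivers. Slivers are therefore removed at considerable cost, or the method is altered [25]. Two-point finite volume and covolume schemes are an exception. Their analysis rests on an orthogonal dual mesh and tolerates slivers [14, 21, 22], but these schemes are of low order.

We show that an orthogonal dual close to the mesh is all that the nonconforming VEM needs, at every order. Let $h$ be the largest circumradius of a Delaunay mesh, or the fill distance of the sites of a Voronoi mesh. Then the computed gradient satisfies
$$
\|\nabla u-G_hu_h\|_0\le C\,(h/k)^s\,\big(\|u\|_{s+1}+\|f\|_s\big),\qquad 1\le s\le k,
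$$
where $C$ depends only on $s$ and the domain. For fixed $k$ the term $\|f\|_s$ can be dropped. Both statements follow from Theorem 5.3, which uses a local mesh size and needs no regularity of $u$. The same bounds hold for the Raviart–Thomas and Brezzi–Douglas–Marini methods. We know of no earlier estimate for a high order method on these meshes that is independent of both the shapes and the degree.

The proof does not use interpolation on single elements. We construct matrix fields $\Phi_j$ with lowest order Raviart–Thomas columns, small supports and uniform bounds, such that $\sum_j\Phi_j=I$. Multiplying them by local polynomials gives fluxes of every order, as in the partition of unity method of Melenk and Babuška [20].

Two facts make the construction possible. First, Minkowski's inequality for mixed areas bounds the $L^2$-norm of a Raviart–Thomas field by quantities on the dual mesh. This is a discrete Gaffney-type inequality; a planar link between the two discretizations goes back to [3]. Second, the dual mesh carries exact quadratic barriers, so an $L^1$-penalized two-point problem has compactly supported solutions. The continuous prototype of this effect is due to Brezis [8].

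Section 2 describes the method. Section 3 states the geometric assumptions and proves the inequalities that follow from them. Section 4 constructs the partition of unity, Section 5 contains the error analysis, and Section 6 discusses the limits of the result.

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the dimension, and $a\eqsim b$ if $a\lesssim b\lesssim a$. Any further dependence is stated.

## 2. Nonconforming Virtual Element Methods

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope and let $f\in L^2(\Omega)$. We seek $u\in H_0^1(\Omega)$ with
$$
(\nabla u,\nabla v)=(f,v)\qquad\forall v\in H_0^1(\Omega).\tag{2.1}
$$

### 2.1. Notation

The mesh $\mathcal T_h$ is a face-to-face partition of $\bar\Omega$ into closed convex polytopes. A *face* has dimension $d-1$ and a *ridge* has dimension $d-2$. The set of faces is $\mathcal F_h$. The centroid of $K$ is $x_K$, and $Q_m$ is the elementwise $L^2$-projection onto $\mathbb P_m$, with $\mathbb P_{-1}=\{0\}$.

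We fix a simplicial submesh $\mathcal S_h$ as follows. Assign generic heights to the vertices of $\mathcal T_h$, and triangulate each $K$ by the lower convex hull of its lifted vertices. The pulling triangulation given by a global numbering of the vertices is an example [11]. A simplex is not subdivided.

On a simplex, $RT_m=\mathbb P_m^d+x\mathbb P_m$. A field in $RT_m$ whose divergence lies in $\mathbb P_{m-1}$ belongs to $\mathbb P_m^d$. We set
$$
\Sigma_m=\{\tau\in H(\operatorname{div}):\ \tau|_T\in RT_m\ \ \forall T\in\mathcal S_h,\quad \tau\cdot n|_F\in\mathbb P_m(F)\ \ \forall F\in\mathcal F_h\}.
$$
The normal component is thus a single polynomial on each whole polytopal face.

### 2.2. Nonconforming VEM spaces

For $k\ge1$ the local space of [2] is
$$
V_h(K)=\{v\in H^1(K):\ \Delta v\in\mathbb P_{k-2}(K),\ \ \partial_nv|_F\in\mathbb P_{k-1}(F)\text{ for all faces }F\text{ of }K\}.
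$$
Its degrees of freedom (DoFs) are the moments against $\mathbb P_{k-1}(F)$ on faces and against $\mathbb P_{k-2}(K)$ in $K$. In the global space $V_h$ the face moments are single valued and vanish on $\partial\Omega$. The interpolant $u_I\in V_h$ has the same DoFs as $u$.

### 2.3. Local projections

Let $W(K)$ consist of the restrictions to $K$ of fields in $\Sigma_{k-1}$ whose divergence lies in $\mathbb P_{k-2}(K)$. Let $G_Kv$ be the $L^2$-projection of $\nabla v$ onto $W(K)$. It is computable from the DoFs, because
$$
(G_Kv,\tau)_K=-(v,\operatorname{div}\tau)_K+(v,\tau\cdot n)_{\partial K}\qquad\forall\tau\in W(K).\tag{2.2}
$$
We write $G_h$ for the elementwise operator. Projections onto such $H(\operatorname{div})$ macro elements were used for the VEM by Chen, Huang and Wei [10], who assume a shape regular submesh.

**Lemma 2.1** (A degree-independent bubble). *Let $T$ be any simplex and let $b\in\mathbb P_m(T)$ have mean zero. There is $\tau\in RT_m$ with $\operatorname{div}\tau=b$, $\tau\cdot n=0$ on $\partial T$, and $\|\tau\|_{0,T}\lesssim\operatorname{diam}(T)\|b\|_{0,T}$.*

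*Proof.* On the unit simplex put $A=\operatorname{diag}(x)-x\otimes x$. Then $0\le A\le I$, and $An=0$ on the boundary. The classical operator $Lp=\operatorname{div}(A\nabla p)$ (see [12]) is symmetric and preserves each $\mathbb P_j$. It multiplies the leading part of a polynomial of degree $j$ by $-j(j+d)$. Hence $Lp=b$ has a solution $p\in\mathbb P_m$ with $-(Lp,p)\le\|b\|_0^2/(d+1)$. The field $\hat\tau=A\nabla p$ lies in $RT_m$, and $\|\hat\tau\|_0^2\le-(Lp,p)$. If $T$ is the image of the unit simplex under $\hat x\mapsto B\hat x+x_0$, take $\tau(x)=B\hat\tau(\hat x)$. ∎

### 2.4. Discretization

The method is to find $u_h\in V_h$ such that
$$
(G_hu_h,G_hv)=\langle f,v\rangle\qquad\forall v\in V_h.\tag{2.3}
$$
For $k\ge2$ the load is $\langle f,v\rangle=(Q_{k-2}f,v)$. For $k=1$ it is $\sum_K(f,\Pi_Kv)_K$, where
$$
\Pi_Kv=v_K+Q_0\nabla v\cdot(x-x_K),\qquad v_K=\frac1{d|K|}\int_{\partial K}v\,(x-x_K)\cdot n .
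$$
Since $\mathbb P_{k-1}^d\subset W(K)$, the local form is the usual term $(Q_{k-1}\nabla u,Q_{k-1}\nabla v)_K$ plus a parameter-free stabilization that vanishes on $\mathbb P_k$. On a simplex the stabilization is zero.

Problem (2.3) has a unique solution. To see this, let $G_Kv=0$ with $v\in V_h(K)$. Choose a piecewise $RT_{k-1}$ field on $K$ with normal trace $\partial_nv$. Adjust its mean divergences by lowest order fluxes through the interior faces of the submesh, and then apply Lemma 2.1. This gives $\tau\in W(K)$ with $\tau\cdot n=\partial_nv$ and $\operatorname{div}\tau=\Delta v$. By (2.2), $\|\nabla v\|_{0,K}^2=(G_Kv,\tau)_K=0$. So $G_hv=0$ makes $v$ piecewise constant, and the face conditions give $v=0$.

## 3. Geometric Assumptions and Inequalities

### 3.1. Meshes with a convex lifting

Put $q(x)=|x|^2/2$. The following two assumptions are in force throughout.

**A.** (Convex lifting) There is a continuous function $\varphi$ on $\bar\Omega$ that agrees on each $K$ with an affine function $\varphi_K$, and $\varphi_K<\varphi$ on $\bar\Omega\setminus K$. We write $y_K=\nabla\varphi_K$.

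**B.** (Local radius) There is a positive function $H$ on $\bar\Omega$, with Lipschitz constant at most $\lambda$, such that
$$
|x-y_K|\le H(x),\qquad|\varphi(x)-q(x)|\le H(x)^2\qquad\forall x\in K,\ K\in\mathcal T_h .
$$

Here $\lambda>0$ is a small number depending only on $d$. It is chosen last, and no hidden constant depends on it. We put $h=\max_{\bar\Omega}H$. A constant $H$ is always allowed, and $H$ may be far larger than the elements. The main examples are as follows.

1. *Voronoi meshes.* Let $\Omega$ be convex, and let $\mathcal T_h$ be the Voronoi diagram of any finite set $Y$, clipped to $\Omega$. Take $\varphi=q-\frac12\operatorname{dist}(\cdot,Y)^2$. Then **B** asks only that $\operatorname{dist}(x,Y)\le H(x)$.

2. *Delaunay meshes.* Suppose that the closed circumball of each element contains no mesh vertices other than its own. Take for $\varphi$ the interpolant of $q$. Then $y_K$ is the circumcenter, and **B** holds if $H$ is at least the circumradius of $K$ on $K$. Cospherical points may be kept as one polytope. They may also be triangulated by the usual symbolic perturbation of the heights, at the cost of adding an arbitrarily small constant to $H$.

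3. *Cut meshes.* Cut a mesh satisfying **A–B** by finitely many hyperplanes $\{\nu_i\cdot x=t_i\}$. Adding $\epsilon\sum_i|\nu_i\cdot x-t_i|$ to $\varphi$ gives **A–B** for the new mesh, again with an arbitrarily small constant added to $H$. This includes a cubic grid cut into any number of slabs.

### 3.2. The extended mesh and its dual

Extend $H$ by
$$
H(x)=\min\Big\{200h,\ \min_{z\in\bar\Omega}\big(H(z)+\lambda|x-z|\big)\Big\}.
$$
Take a cube that contains $\{H<200h\}$ with a wide margin, and continue $H$ periodically from it. Norms of periodic functions, and sums over periodic meshes, are taken over one period.

Fix a maximal periodic set $\{x_j\}$ with $|x_i-x_j|\ge\min(H_i,H_j)$ for $i\ne j$, where $H_j=H(x_j)$. The balls $B(x_j,H_j)$ cover $\mathbb R^d$. For any $C$ depending only on $d$, and $\lambda$ small, the balls $B(x_j,CH_j)$ have bounded overlap and $H\eqsim H_j$ on them. Let $\{\zeta_j\}$ be a smooth partition of unity with $\operatorname{supp}\zeta_j\subset B_j:=B(x_j,2H_j)$ and $|D^m\zeta_j|\le C(d,m)H_j^{-m}$.

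**Lemma 3.1** (Extension). *There are a periodic polytopal mesh $\mathcal T\supset\mathcal T_h$ of $\mathbb R^d$ and a periodic triangulation $\mathcal S\supset\mathcal S_h$ refining it, with the following property. For all small $\delta>0$ there is a convex function $\varphi^\delta$, affine on each $T\in\mathcal S$ with gradient $y_T$, such that $\varphi^\delta-q$ is periodic and:*

*(i) if $F=T\cap T'$ is a face, then $y_{T'}-y_T$ is a positive multiple of the normal $n_F$ pointing from $T$ to $T'$;*

*(ii) $|x-y_T|\lesssim H(x)$ and $|\varphi^\delta(x)-q(x)|\lesssim H(x)^2$ for $x\in T$;*

*(iii) as $\delta\to0$, $y_T\to y_K$ for $T\subset K\in\mathcal T$, and the points $y_K$ of neighboring cells are distinct.*

*Proof.* Let $Z$ consist of the mesh vertices, the points $x_j$ of the period cube with $\operatorname{dist}(x_j,\Omega)\ge4H_j$, and the periodic copies of all these points. Then $\operatorname{dist}(y,Z)\lesssim H(y)$ for every $y$. Lift $z\in Z$ to height $q(z)+\beta_z$, where $\beta$ is periodic, equals $\varphi-q$ at mesh vertices, and vanishes at the points $x_j$. Let $\mathcal T$ be the subdivision given by the lower convex hull.

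An affine function $\ell$ with gradient $y$ satisfies
$$
\ell(x)-q(x)=m-\tfrac12|x-y|^2,\qquad m=\ell(y)-q(y).\tag{3.1}
$$
For $\ell=\varphi_K$ and $x\in K$, Assumption **B** gives $m\le\frac32H(x)^2$. Every added point $x_j$ satisfies $|x_j-x|\ge3H(x)$, hence $|x_j-y_K|\ge2H(x)$, and so lies strictly above $\varphi_K$ after lifting. The same holds for the distant periodic copies. By **A**, it holds for the mesh vertices outside $K$. Thus $K\in\mathcal T$.

Now let $\ell$ belong to any cell of $\mathcal T$. Testing (3.1) at the point of $Z$ nearest to $y$ gives $m\lesssim H(y)^2$. At a vertex $z$ of the cell,
$$
\tfrac12|z-y|^2=m-\beta_z\le m+H(z)^2 .
$$
Since $\lambda$ is small, this gives $|z-y|\lesssim H(y)$ and $|m|\lesssim H(y)^2$. Hence (ii) holds for the lower hull.

Finally, extend the heights that define $\mathcal S_h$ to generic periodic heights on $Z$, and add $\delta$ times these to the lifting. For small $\delta$ the new lower hull $\varphi^\delta$ defines a triangulation independent of $\delta$. It refines each cell according to the added heights (regular refinement, [11, §2.3]). Property (i) is the strict convexity of $\varphi^\delta$ across faces. Properties (ii) and (iii) follow because there are finitely many cells per period. ∎

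We use $\Sigma_0$ also for the corresponding space on $\mathcal T$ and $\mathcal S$. We fix a small $\delta$ and write $\varphi$ for $\varphi^\delta$. No estimate will depend on $\delta$.

For a face or ridge $e$ of $\mathcal S$, let $e^*=\operatorname{conv}\{y_T:T\supset e\}$. For a face $F$, this is a segment of length $|F^*|$ normal to $F$.

For a ridge $e$, number the simplices $T_1,\dots,T_N$ counterclockwise in the plane normal to $e$, and put $F_i=T_i\cap T_{i+1}$. Let $t_i$ be the unit vector in this plane pointing from $e$ into $F_i$. Let $n_i=Jt_i$, where $J$ is the rotation by $\pi/2$. By (i), $e^*$ is a convex polygon orthogonal to $e$, with side vectors $|F_i^*|n_i$ and outer normals $t_i$. For $d=2$, we put $|e|=1$ and read $\int_e$ as evaluation.

**Lemma 3.2** (Packing). *Let $B$ be a ball of radius $\lesssim r$ on which $H\lesssim r$. Then $\sum|e||e^*|\lesssim r^d$, where the sum runs over all faces and ridges with $e^*\cap B\ne\emptyset$.*

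*Proof.* We use the mixed cells of [13]. The Minkowski sum $e+e^*$ has volume $|e||e^*|$, and by (ii) all these sums lie in one ball of radius $\lesssim r$. If $x$ is in the relative interior of $e$, then $e^*\subset\partial\varphi(x)$. Suppose $x+y=x'+y'$ with $y\in\partial\varphi(x)$ and $y'\in\partial\varphi(x')$. Monotonicity gives $(x-x')\cdot(y-y')\ge0$, so $x=x'$. The sums therefore have disjoint interiors. ∎

### 3.3. A Gaffney-type inequality

A field $\tau\in RT_0(\mathcal S)$ is determined by the constants $g_F=\tau\cdot n_F$. Define
$$
\|\tau\|_*^2=\sum_F|F||F^*|g_F^2,\qquad c_e(\tau)=\sum_{i=1}^N|F_i^*|\,\tau\cdot n_i .
$$
The number $c_e(\tau)$ is the circulation around the dual polygon $e^*$.

**Lemma 3.3** (Control by the dual mesh). *Every periodic $\tau\in RT_0(\mathcal S)$ satisfies*
$$
\|\tau\|_0^2\lesssim\|\tau\|_*^2+\|H\operatorname{div}\tau\|_0^2+\sum_e\frac{c_e(\tau)^2}{|e^*|}\int_eH^2 .\tag{3.2}
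$$

*Proof.* Let $\rho=C\sum_jH_j^2\zeta_j$, with $C$ so large that $\Psi:=q-\varphi-\rho\le0$. Since $\sum_jD^2\zeta_j=0$, we have $|D^2\rho|\lesssim\lambda$. Hence, inside each simplex,
$$
D^2\Psi\ge\tfrac12I,\qquad|\nabla\Psi|\lesssim H,\qquad|\Psi|\lesssim H^2 .\tag{3.3}
$$

On $T$ write $\tau=c+\beta x$. Differentiation gives
$$
\operatorname{div}\big((\tau\cdot\nabla\Psi)\tau+(d-1)\beta\Psi\tau\big)=D^2\Psi\,\tau\cdot\tau+2d\beta\,\tau\cdot\nabla\Psi+d(d-1)\beta^2\Psi=:I_\tau .
$$
On a face $F$ of $T$ with outer normal $n$, let $g=\tau\cdot n$ and let $\tau_F$ be the tangential part of $\tau$. Since $\operatorname{div}_F\tau_F=(d-1)\beta$, the normal component of the field in parentheses is
$$
g^2\partial_n\Psi+g\operatorname{div}_F(\Psi\tau_F).
$$
Apply the divergence theorem in $T$ and then in $F$, and sum over all $T$. The two outer normal derivatives of $\Psi$ on $F$ add up to $|F^*|$.

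At a ridge $e$, let $v_i$ be the component of $\tau|_{T_i}$ orthogonal to $e$. It is constant along $e$. Put $g_i=v_i\cdot n_i=v_{i+1}\cdot n_i$. Since $v_{i+1}-v_i$ is parallel to $t_i$, the coefficient of $\int_e\Psi$ is
$$
\sum_ig_i\,(v_{i+1}-v_i)\cdot t_i=\sum_iv_i\cdot J(v_{i+1}-v_i)=-\sum_i\det(v_i,v_{i+1})=:-2A_e(g).
$$
We have shown that
$$
\sum_T\int_TI_\tau=\|\tau\|_*^2+2\sum_eA_e(g)\int_e|\Psi| .\tag{3.4}
$$

The vector $v_i$ is determined by $g_{i-1}$ and $g_i$, so $A_e$ is a quadratic form in $g=(g_i)$. Moreover $(-Jv_i)\cdot t_i=(-Jv_{i+1})\cdot t_i=g_i$. Hence, if $g$ lists the support numbers of a convex polygon with outer normals $t_i$, then the $-Jv_i$ are its vertices and $A_e(g)$ is its area. The associated bilinear form is the mixed area. For the support numbers $\gamma$ of $e^*$ we obtain
$$
A_e(\gamma)=|e^*|,\qquad A_e(g,\gamma)=\tfrac12\sum_ig_i|F_i^*|=\tfrac12c_e(\tau).
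$$

Minkowski's inequality [26, Theorem 7.2.1] states that $A_e(g,\gamma)^2\ge A_e(g)A_e(\gamma)$ when $g$ belongs to a convex polygon. The difference of the two sides is unchanged under $g\mapsto g+t\gamma$, and $g+t\gamma$ belongs to a convex polygon for large $t$. So the inequality holds for every $g$, that is,
$$
A_e(g)\le\frac{c_e(\tau)^2}{4|e^*|}.
$$
Insert this in (3.4), and use (3.3), $d\beta=\operatorname{div}\tau$ and Young's inequality. ∎

### 3.4. Two-point fluxes and a right inverse of the divergence

A *pair* $(\sigma,p)$ consists of a Lipschitz vector field $\sigma$ and a function $p$ that is constant on each simplex. Let $R(\sigma,p)\in RT_0(\mathcal S)$ be the field with
$$
g_F=\frac1{|F^*|}\Big(\int_{[y_T,y_{T'}]}\sigma\cdot dl+p_{T'}-p_T\Big),\qquad F=T\cap T'.\tag{3.5}
$$
Put $D(\sigma,p)=\operatorname{div}R(\sigma,p)$ and $\Delta_*p=D(0,p)$. Thus $\Delta_*$ is the two-point Laplacian, and $\Delta_*p\le0$ at a maximum of $p$.

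The map $R$ is linear, and $R(c,0)=c$ for constant $c$. Its value on $T$ depends only on the pair within distance $\lesssim H$ of $T$. For $\tau=R(\sigma,p)$, Green's theorem on $e^*$ and summation by parts give
$$
|c_e(\tau)|\lesssim\operatorname{Lip}(\sigma)|e^*|,\qquad\|\tau\|_*^2=(\tau,R(\sigma,0))_*-(\operatorname{div}\tau,p).\tag{3.6}
$$
The second identity holds for periodic or compactly supported pairs.

**Lemma 3.4** (Passage to polytopal faces). *Let $\sigma$ be fixed. Suppose that $p^\delta$ and $\tau^\delta=R(\sigma,p^\delta)$ are periodic and remain bounded as $\delta\to0$. Then a subsequence of $\tau^\delta$ converges to a field in $\Sigma_0$.*

*Proof.* The spaces are finite dimensional, so we may assume that $p^\delta$ and $\tau^\delta$ converge. If $F$ is interior to a cell of $\mathcal T$, then $|F^*|\to0$, and (3.5) gives $p_{T'}-p_T\to0$. So the limit $p$ is constant on each cell. On a face between cells $K$ and $K'$, the limit of (3.5) depends only on $y_K$, $y_{K'}$, $p_K$ and $p_{K'}$. It is therefore the same on all subfaces. ∎

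**Lemma 3.5** (Right inverse). *For every periodic $w\in H(\operatorname{div})$ there is $\tau\in\Sigma_0$ such that $\operatorname{div}\tau$ is the mean of $\operatorname{div}w$ on each $T\in\mathcal S$, and*
$$
\|\tau\|_0\lesssim\|w\|_0+\|H\operatorname{div}w\|_0 .
$$

*Proof.* Let $p$ have mean zero, with $\Delta_*p$ equal to the prescribed means. Put $\tau=R(0,p)$.

We first use the line argument of [14]. Let $x$ and $x+\xi$ lie in $B_j$, in simplices $T$ and $T'$, with the segment between them in general position. By Lemma 3.1, the faces crossed by the segment satisfy
$$
\sum|F^*||n_F\cdot\xi|=(y_{T'}-y_T)\cdot\xi\lesssim H_j^2 .
$$
By the Cauchy–Schwarz inequality,
$$
|p(x+\xi)-p(x)|^2\lesssim H_j^2\sum_{F\text{ crossed}}\frac{|F^*|g_F^2}{|n_F\cdot\xi|}.
$$
The points $x$ whose segment crosses $F$ form a set of measure at most $|F||n_F\cdot\xi|$. Integrating in $x$ and $\xi$, we find for the mean $\bar p_j$ of $p$ on $B_j$ that
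$$
\|p-\bar p_j\|_{0,B_j}^2\lesssim H_j^2\sum_{F\cap B_j\ne\emptyset}|F||F^*|g_F^2 .
$$

Let $\tilde p=\sum_j\bar p_j\zeta_j$. Since $\nabla\tilde p=\sum_j(\bar p_j-p)\nabla\zeta_j$, we get $\|(p-\tilde p)/H\|_0+\|\nabla\tilde p\|_0\lesssim\|\tau\|_*$. By (3.6),
$$
\|\tau\|_*^2=-(\operatorname{div}w,p-\tilde p)+(w,\nabla\tilde p)\lesssim\big(\|H\operatorname{div}w\|_0+\|w\|_0\big)\|\tau\|_* .
$$
All circulations of $\tau$ vanish, so Lemma 3.3 gives the asserted bound. As $\delta\to0$, the jumps $|F^*|g_F$ of $p$ stay bounded, and hence so does $p$. Lemma 3.4 completes the proof. ∎

## 4. A Partition of Unity for Fluxes

Multiplying a pair by a cutoff function keeps its circulations under control. It may, however, produce an arbitrarily large divergence on thin simplices. We show that this can be repaired locally. In this section pairs have compact support inside the period cube.

### 4.1. Barriers

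Let $\varphi_T$ be the affine function that agrees with $\varphi$ on $T$. For $a\in\mathbb R^d$ put
$$
b_a(T)=\varphi(a)-\varphi_T(a),\qquad m(T)=\varphi_T(y_T)-q(y_T),\qquad\mu(T)=\frac1{2|T|}\sum_{F\subset T}|F||F^*| .
$$
By convexity $b_a\ge0$, and $b_a(T)=0$ if $a\in T$. By (3.1) and Lemma 3.1(ii),
$$
b_a(T)=\tfrac12|a-y_T|^2-m(T)+(\varphi-q)(a),\qquad|m|\lesssim H^2 .\tag{4.1}
$$

For $x\in F=T\cap T'$ we have $b_a(T')-b_a(T)=|F^*|\,n_F\cdot(x-a)$. Hence $R(0,b_a)=x-a$.

Next we use $\sum_{F\subset T}|F|n_F=0$, with outer normals. It shows that $\Delta_*$ maps $T\mapsto\frac12|a-y_T|^2$ to $\mu$. It also lets us subtract the constant $\sigma(y_T)$ from $\sigma$ when computing $D(\sigma,0)$ on $T$. Altogether,
$$
\Delta_*b_a=d,\qquad\Delta_*m=\mu-d,\qquad|D(\sigma,0)|\le\operatorname{Lip}(\sigma)\,\mu .\tag{4.2}
$$
The quantity $\mu$ can be arbitrarily large. The bounded function $m$ will compensate for it.

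**Lemma 4.1** (Local repair). *Let $r>0$, $\operatorname{Lip}(\sigma)\le1/r$ and $|p|\le r$. Let $N$ be a finite union of simplices on which $H\le r$, and suppose that $|D(\sigma,p)|\le1/r$ outside $N$. Then there is $p'$ with*
$$
|p'|\lesssim r,\qquad|D(\sigma,p')|\le(d+2)/r\quad\text{everywhere},
$$
*and $p'=p$ on every simplex at distance more than $C_1r$ from $N$, where $C_1=C_1(d)$.*

*Proof.* Let $U$ be the set of simplices within distance $C_2r$ of $N$, with $C_2$ fixed below. Let $U^+$ consist of $U$ and its neighbors. As $\lambda$ is small, $H\le2r$ on $U^+$. Among the functions equal to $p$ outside $U$, let $p'$ minimize
$$
\tfrac12\|R(\sigma,p')\|_*^2+\frac{d+2}r\int|p'-p| .
$$
The derivative of the first term with respect to $p'_T$ is $-|T|D(\sigma,p')|_T$. Therefore $|D(\sigma,p')|\le(d+2)/r$ on $U$, and
$$
D(\sigma,p')=\pm(d+2)/r\quad\text{where }\pm(p'-p)>0 .\tag{4.3}
$$

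*Boundedness.* By (4.2), $\Delta_*(p'+m/r)\ge D(\sigma,p')-d/r$, which is positive wherever $p'>p$. So $p'\le p\le r$ at a maximum of $p'+m/r$ over $U^+$. Since $|m|\lesssim r^2$ on $U^+$, we get $p'\lesssim r$. Changing signs gives $|p'|\lesssim r$, with a constant independent of $C_2$.

*Support.* Let $T_0\in U$ be at distance more than $C_1r$ from $N$, and let $a\in T_0$. Suppose that $p'-p-b_a/r$ has a positive maximum over $U^+$, attained at $T$. Then $p'>p$ on $T$, so $T\in U$. Also $b_a(T)\lesssim r^2$. By (4.1), $T$ lies within distance $C_1r$ of $a$, provided $C_1$ is large enough in terms of $d$. So $T$ is not a simplex of $N$. By (4.2) and (4.3),
$$
\Delta_*(p'-p-b_a/r)\ge\frac{d+2}r-\frac1r-\frac dr>0\quad\text{on }T,
$$
which is impossible at a maximum. Since $b_a(T_0)=0$, it follows that $p'\le p$ on $T_0$. Changing signs gives $p'=p$ there.

Finally choose $C_2$ so much larger than $C_1$ that $p'=p$ on all neighbors of simplices outside $U$. Then $D(\sigma,p')=D(\sigma,p)$ outside $U$. ∎

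### 4.2. Construction

**Theorem 4.2** (Partition of unity in $\Sigma_0$). *There are $C_0=C_0(d)$ and matrix fields $\Phi_j$ with columns in $\Sigma_0$ such that*
$$
\operatorname{supp}\Phi_j\subset\omega_j^0:=x_j+[-C_0H_j,C_0H_j]^d,\qquad\|\Phi_j\|_0+H_j\|\operatorname{div}\Phi_j\|_0\lesssim H_j^{d/2},
$$
*and $\sum_j\Phi_j=I$ on the part of the period cube where $H\le2h$. The divergence is taken column by column.*

*Proof.* Fix a coordinate vector $c$; we construct the corresponding columns. Call a pair *$r$-admissible* if
$$
|\sigma|+r\operatorname{Lip}(\sigma)+|p|/r+r|D(\sigma,p)|\lesssim1 .
$$
Let $\theta$ equal $1$ on $(-\infty,0]$, equal $0$ on $[1,\infty)$, and be affine in between. Lemma 4.1 will be applied after multiplying $r$ and the pair by constants. There are only $d+1$ rounds, so all constants depend only on $d$.

*Step 1: splitting by scale.* Let $n_1$ be the least integer with $2^{n_1}\ge8h$. For $n\le n_1$ let $\theta_n=\theta(2^{-n}H-1)$ on the period cube. The divergence $D(\theta_nc,0)$ vanishes except within distance $\lesssim2^n$ of $\{2^n\le H\le2^{n+1}\}$. Lemma 4.1 gives a $2^n$-admissible pair $(\theta_nc,p_n)$. As $\lambda$ is small, $p_n$ is supported in $\{2^{n-1}\le H\le2^{n+2}\}$. For very negative $n$ the pair is zero.

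The difference of the pairs with indices $n$ and $n-1$ is $2^n$-admissible, and $H\eqsim2^n$ on its support. These differences add up to $(\theta_{n_1}c,p_{n_1})$, whose field equals $c$ on $\{H\le2h\}$.

*Step 2: splitting into slabs.* Let $(\sigma,p)$ be $r$-admissible with $H\eqsim r$ on its support, and fix a direction $i$. For $l\in\mathbb Z$ put $\vartheta_l(x)=\theta(x_i/r-l)$. Consider the pair formed by $\vartheta_l\sigma$ and $T\mapsto\vartheta_l(y_T)p_T$. Its divergence equals $D(\sigma,p)$ or $0$, except on simplices within distance $\lesssim r$ of both the support and the hyperplane $x_i=lr$.

Lemma 4.1 gives an $r$-admissible pair $(\vartheta_l\sigma,p_l)$. It equals $(\sigma,p)$ where $x_i\le(l-C)r$. It vanishes where $x_i\ge(l+C)r$, and also at distance more than $Cr$ from the support of $(\sigma,p)$. The differences of consecutive pairs therefore form a finite decomposition of $(\sigma,p)$ into $r$-admissible pairs. The $l$th one is supported in $\{|x_i-lr|\lesssim r\}$ and within distance $\lesssim r$ of the original support.

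Apply this for $i=1,\dots,d$ in turn to the pairs from Step 1. We obtain finitely many $2^n$-admissible pairs $(\sigma_{n,\alpha},p_{n,\alpha})$, $\alpha\in\mathbb Z^d$. Each is supported within distance $\lesssim2^n$ of $2^n\alpha$, in a region where $H\eqsim2^n$. Their fields add up to $c$ on $\{H\le2h\}$. The functions $\sigma_{n,\alpha}$ do not depend on $\delta$.

*Step 3: bounds.* Let $\tau$ be the field of one of these pairs $(\sigma,p)$, and let $r=2^n$. Admissibility gives $r^2\|\operatorname{div}\tau\|_0^2\lesssim r^d$. By (3.6) and Lemma 3.2,
$$
\|\tau\|_*^2\le\|R(\sigma,0)\|_*^2+2|(\operatorname{div}\tau,p)|\lesssim r^d,\qquad
\sum_e\frac{c_e(\tau)^2}{|e^*|}\int_eH^2\lesssim\sum_{e^*\cap\operatorname{supp}\sigma\ne\emptyset}|e||e^*|\lesssim r^d .
$$
Lemma 3.3 yields $\|\tau\|_0^2\lesssim r^d$.

By Lemma 3.4, along a common subsequence $\delta\to0$ all these fields converge to fields in $\Sigma_0$. The bounds, the inclusions of the supports and the sum are preserved. Assign each $(n,\alpha)$ to an index $j$ with $2^n\alpha\in B_j$. Each $j$ receives boundedly many nonzero fields, all with $2^n\eqsim H_j$. Define $\Phi_jc$ as their sum. ∎

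## 5. A Priori Error Analysis

Let $\omega_j=x_j+[-\Lambda H_j,\Lambda H_j]^d$, where $\Lambda=\Lambda(d)$ is a sufficiently large multiple of $C_0$. For $\sigma\in H(\operatorname{div};\mathbb R^d)$ and $n\ge0$ define
$$
\epsilon_j^2=\min_{\pi\in\mathbb P_n^d}\Big(\|\sigma-\pi\|_{0,\omega_j}^2+H_j^2\|\operatorname{div}(\sigma-\pi)\|_{0,\omega_j}^2\Big),\qquad E_n(\sigma)^2=\sum_{\omega_j\cap\Omega\ne\emptyset}\epsilon_j^2 .
$$
This quantity depends on the mesh only through $H$.

### 5.1. Approximation of fluxes

**Lemma 5.1** (Fluxes with prescribed divergence). *Let $0\le n\le k-1$ and $\sigma\in H(\operatorname{div};\mathbb R^d)$. Let $b=Q_m\operatorname{div}\sigma$ on $\mathcal T_h$, where $\max(k-2,0)\le m\le k-1$. There is $\tau\in\Sigma_{k-1}$ with $\operatorname{div}\tau=b$ in $\Omega$ and*
$$
\|\sigma-\tau\|_{0,\Omega}\lesssim\kappa E_n(\sigma),\qquad\kappa=\Big(\frac k{k-n}\Big)^{d+2}.
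$$

*Proof.* Let $\pi_j$ attain the minimum in $\epsilon_j$. Let $\chi$ be the sum of those $\zeta_j$ whose support meets $\Omega$, and put $\Omega^+=\operatorname{supp}\chi$. Then $\chi=1$ on $\Omega$, $|\nabla\chi|\lesssim1/H$, and $H\le2h$ on $\Omega^+$. Write
$$
|||w|||=\|w\|_{0,\Omega^+}+\|H\operatorname{div}w\|_{0,\Omega^+}.
$$

*Step 1: approximation.* The smooth field $\tilde\sigma=\sum_i\zeta_i\pi_i$ satisfies $|||\sigma-\tilde\sigma|||\lesssim E_n(\sigma)$.

Fix $j$ such that $\omega_j^0$ meets $\Omega^+$. Only boundedly many $\zeta_i$ are nonzero on $\omega_j^0$. For large $\Lambda$, the corresponding cubes $\omega_i$ contain $\omega_j^0$ and meet $\Omega$. By Jackson's theorem on a cube, there are polynomials $\zeta_{ij}$ of degree at most $k-n-1$ with
$$
|\zeta_i-\zeta_{ij}|+H_j|\nabla(\zeta_i-\zeta_{ij})|\lesssim(k-n)^{-d-2}\quad\text{on }\omega_j^0 .
$$
The inequalities of Nikolskii and Markov on a cube give
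$$
|\pi_i-\pi_j|+H_j|\nabla(\pi_i-\pi_j)|\lesssim(n+1)^{d+2}H_j^{-d/2}(\epsilon_i+\epsilon_j)\quad\text{on }\omega_j^0 .
$$
Put $\tilde\pi_j=\pi_j+\sum_i\zeta_{ij}(\pi_i-\pi_j)\in\mathbb P_{k-1}^d$. Since $\tilde\sigma-\tilde\pi_j=\sum_i(\zeta_i-\zeta_{ij})(\pi_i-\pi_j)$, we have
$$
|\tilde\sigma-\tilde\pi_j|+H_j|\nabla(\tilde\sigma-\tilde\pi_j)|\lesssim\kappa H_j^{-d/2}\sum_i(\epsilon_i+\epsilon_j)\quad\text{on }\omega_j^0 .\tag{5.1}
$$

Define $\tau_1=\sum_j\Phi_j\tilde\pi_j$, summing over these $j$. A polynomial of degree $k-1$ times a field in $\Sigma_0$ lies in $\Sigma_{k-1}$, so $\tau_1\in\Sigma_{k-1}$. On $\Omega^+$ we have $\tilde\sigma-\tau_1=\sum_j\Phi_j(\tilde\sigma-\tilde\pi_j)$. Theorem 4.2, (5.1) and bounded overlap give
$$
|||\sigma-\tau_1|||\lesssim\kappa E_n(\sigma).\tag{5.2}
$$

*Step 2: correction of the divergence.* Each $K\in\mathcal T_h$ lies in some $\omega_j$, and $\operatorname{div}\pi_j$ has degree at most $m$. Hence
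$$
\|H(b-\operatorname{div}\sigma)\|_{0,\Omega}\lesssim E_n(\sigma).
$$
On each $K$ solve the homogeneous Neumann problem $\Delta z=b-\operatorname{div}\sigma$. Put $w_0=\nabla z$ on $K$, and $w_0=0$ outside $\Omega$. The Poincaré constant of a convex set is at most its diameter divided by $\pi$ [24]. Therefore $\|w_0\|_0\lesssim E_n(\sigma)$.

The field $w=\chi(\sigma-\tau_1)+w_0$ is supported in the period cube, and $\operatorname{div}w=b-\operatorname{div}\tau_1$ in $\Omega$. By (5.2), $\|w\|_0+\|H\operatorname{div}w\|_0\lesssim\kappa E_n(\sigma)$.

Lemma 3.5 gives $\tau_2\in\Sigma_0$ whose divergence matches the means of $b-\operatorname{div}\tau_1$ on the simplices of $\mathcal S_h$. On each of these simplices the remainder is a polynomial of degree at most $k-1$ with mean zero. By Lemma 2.1 it is the divergence of a field $\tau_3\in\Sigma_{k-1}$ with zero normal traces. Both corrections have norm $\lesssim\kappa E_n(\sigma)$. Take $\tau=\tau_1+\tau_2+\tau_3$. ∎

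### 5.2. The error estimate

**Lemma 5.2** (An error bound by fluxes). *Let $\tilde\tau|_K\in W(K)$ for all $K$, and suppose that $\langle f,v\rangle=(\tilde\tau,G_hv)$ for all $v\in V_h$. Then $\|\nabla u-G_hu_h\|_0\le\|\nabla u-\tilde\tau\|_0$.*

*Proof.* By (2.2), $G_hu_I$ is the projection of $\nabla u$ onto $\prod_KW(K)$. By (2.3), $G_hu_h$ is the projection of $\tilde\tau$ onto $G_hV_h$, a space that contains $G_hu_I$. Hence $\|G_hu_I-G_hu_h\|_0\le\|G_hu_I-\tilde\tau\|_0$. Square this inequality, add $\|\nabla u-G_hu_I\|_0^2$ to both sides, and use orthogonality. ∎

**Theorem 5.3** (Convergence independent of shape and degree). *Let $\mathcal T_h$ satisfy Assumptions **A–B**, let $k\ge1$, and let $u$ and $u_h$ solve (2.1) and (2.3). Let $\sigma\in H(\operatorname{div};\mathbb R^d)$ be any extension of $\nabla u$. Then, for $0\le n\le k-1$,*
$$
\|\nabla u-G_hu_h\|_{0,\Omega}\le C(d)\Big(\frac k{k-n}\Big)^{d+2}E_n(\sigma).\tag{5.3}
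$$
*In particular, the constant depends only on $d$ when $n\le k/2$.*

*Proof.* Take $\tau$ from Lemma 5.1 with $m=\max(k-2,0)$. Its normal components lie in $\mathbb P_{k-1}(F)$, so
$$
\sum_K(\tau\cdot n,v)_{\partial K}=0\qquad\forall v\in V_h .\tag{5.4}
$$

Let $k\ge2$. Then $\tau|_K\in W(K)$ and $\operatorname{div}\tau=-Q_{k-2}f$. By (2.2) and (5.4), $(\tau,G_hv)=\langle f,v\rangle$, so Lemma 5.2 applies with $\tilde\tau=\tau$.

Let $k=1$. As in Marini's formula [19], put $\tau_0=\tau+\frac1d(Q_0f)(x-x_K)$, which lies in $W(K)$. By (2.2) and (5.4), $(\tau_0,G_hv)=\sum_K(f,v_K)_K$. Hence Lemma 5.2 applies with
$$
\tilde\tau|_K=\tau_0+\frac1{|K|}\int_Kf\,(x-x_K).
$$
Here $n=0$, and so $\|\tilde\tau-\tau\|_0\lesssim\|Hf\|_0\lesssim E_0(\sigma)$. ∎

The same bound holds for the polynomial gradient $Q_{k-1}\nabla u_h=Q_{k-1}G_hu_h$, because $\|\nabla u-Q_{k-1}\nabla u\|_0\lesssim E_n(\sigma)$.

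### 5.3. Rates of convergence

**Lemma 5.4** (Approximation on a cube). *Let $s\ge1$ be an integer and $n\ge s-1$. Let $\omega_j'$ be the cube $\omega_j$ dilated by $2$ about its center. With constants depending on $d$ and $s$,*
$$
\epsilon_j\lesssim\Big(\frac{H_j}{n+1}\Big)^s\big(|\sigma|_{s,\omega_j'}+H_j|\operatorname{div}\sigma|_{s,\omega_j'}\big),\qquad
\epsilon_j\lesssim(n+1)\Big(\frac{H_j}{n+1}\Big)^s|\sigma|_{s,\omega_j'} .
$$

*Proof.* Scale $\omega_j$ to $[-1,1]^d$. After subtracting a polynomial of degree $s-1$, we may assume $\|\sigma\|_s\lesssim|\sigma|_s$ on $\omega_j'$. Multiply $\sigma$ by a smooth cutoff that equals $1$ on $\omega_j$, and expand the product in a Fourier series on $\omega_j'$. Keep the frequencies $|\xi|\le(n+1)/(2e\sqrt d)$.

Truncation commutes with the divergence. So the $H(\operatorname{div})$ error is bounded both by $(n+1)^{-s}(|\sigma|_s+|\operatorname{div}\sigma|_s)$ and by $(n+1)^{1-s}|\sigma|_s$. Now replace the truncated series by its Taylor polynomial of degree $n$. The additional error in $C^1(\omega_j)$ is $\lesssim(n+1)^{d/2+1}2^{-n}\|\sigma\|_0\lesssim(n+1)^{-s}|\sigma|_s$. ∎

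**Theorem 5.5** (Local and global rates). *Assume **A–B**, and let $1\le s\le k$ be integers. For any extension $\sigma$ of $\nabla u$ for which the right-hand side is finite,*
$$
\|\nabla u-G_hu_h\|_{0,\Omega}\le C(d,s)\,k^{-s}\big(\|H^sD^s\sigma\|_{0,\Omega'}+\|H^{s+1}D^s\operatorname{div}\sigma\|_{0,\Omega'}\big),\tag{5.5}
$$
*where $\Omega'$ is the union of the cubes $\omega_j'$ with $\omega_j\cap\Omega\ne\emptyset$. The error is also at most $C(d,s)\,k^{1-s}\|H^sD^s\sigma\|_{0,\Omega'}$. Consequently, if $h\le1$ and the norms below are finite,*
$$
\|\nabla u-G_hu_h\|_{0,\Omega}\le C(\Omega,s)\,(h/k)^s\big(\|u\|_{s+1,\Omega}+\|f\|_{s,\Omega}\big),\tag{5.6}
$$
$$
\|\nabla u-G_hu_h\|_{0,\Omega}\le C(\Omega,s)\,k\,(h/k)^s\|u\|_{s+1,\Omega}.\tag{5.7}
$$

*Proof.* Take $n=\max(s-1,\lfloor k/2\rfloor)$ in Theorem 5.3. Then $k/(k-n)\le2s$ and $n+1\ge k/2$. Summing Lemma 5.4 over the cubes, which have bounded overlap, gives the two local bounds.

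For (5.7), use Stein's extension $H^s(\Omega)\to H^s(\mathbb R^d)$ [27]. For (5.6), use the theorem of Hiptmair, Li and Zou [16]: on a bounded Lipschitz domain, the space $\{\sigma\in H^s:\operatorname{div}\sigma\in H^s\}$ has a bounded extension operator to $\mathbb R^d$. ∎

**Corollary 5.6** (Mixed methods). *Let $\mathcal T_h$ be a simplicial mesh satisfying **A–B**. The flux of the $RT_{k-1}\times\mathbb P_{k-1}$ method for (2.1) satisfies (5.3) and (5.5)–(5.7) in place of $G_hu_h$. For $k\ge2$, so does the flux of the $BDM_{k-1}\times\mathbb P_{k-2}$ method.*

*Proof.* The mixed flux minimizes $\|\nabla u-\tau\|_0$ among the discrete fields with $\operatorname{div}\tau=-Q_mf$, where $m=k-1$ and $m=k-2$ respectively. Apply Lemma 5.1, and then argue as in Theorem 5.5. ∎

## 6. Concluding remarks and future study

The analysis replaces all conditions on individual elements by one property of the whole mesh: it has a convex lifting close to a paraboloid. Voronoi and Delaunay meshes have this property by construction. The lifting, the dual mesh and the fields $\Phi_j$ occur only in the proof. An implementation needs only the submesh of each element and the local projection (2.2), so the stencil is that of the standard nonconforming VEM.

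The radius $H$ cannot in general be replaced by the element diameter, in view of the divergent planar examples in [23].

Three limitations remain. The elements must be convex. The sizing function must have a small Lipschitz constant, so a very abruptly graded mesh is measured by a smoother majorant of its radii. Finally, (5.6) asks for one more derivative of $f$ than $u\in H^{s+1}$ provides; without it we obtain (5.7), which is optimal in $h$ but loses a factor $k$. We do not know whether this loss is real.

Our estimates concern the discretization error only. Slivers still affect the conditioning of the linear system, and the design of solvers that are equally independent of shape is left open.
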